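\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\G}{\Gamma_G}
\newcommand{\um}{U_\nu}
\newcommand{\cs}{c^\star}
\newcommand{\mub}{\mu_{\beta_t}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\title{How to prove that homogenized annealing finds\\
the barycenter of a weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barycenter of a weighted graph can be located by an annealed diffusion that
is attracted by one random node at a time. Gadat, Gavra and Risser showed that
the relative entropy of this diffusion with respect to the current Gibbs measure
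tends to zero, by means of coupled entropy estimates and a logarithmic Sobolev
inequality. We give a short proof of their theorem, over the same range of
parameters. It rests on an orthogonal splitting of the joint density of the
position and the node. The only functional inequality needed is a Poincar\'e
inequality, which follows from one application of Cauchy--Schwarz. The proof
yields convergence in the stronger $\chi^2$ sense, with a rate, for arbitrary
Lipschitz costs and any initial law.
\end{abstract}

\section{Introduction}

Data supported by a network cannot be averaged by adding them up. One may
instead look for a point that minimizes the mean squared distance to the data.
This is the Fr\'echet mean, or barycenter. Computing it is a global optimization
problem, since the cycles of the network create local minima. Moreover, the
distribution of the data is often accessible only through a stream of samples.

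Gadat, Gavra and Risser \cite{GGR} handle both obstacles with a diffusion that
lives on the edges of the graph. It drifts towards the latest sample, while the
temperature is lowered and the samples are renewed more and more often. Their
main theorem states that its law approaches the Gibbs measure of the averaged
cost in relative entropy, under the same logarithmic cooling as ordinary
simulated annealing. The aim of this paper is to give a simpler proof.

Earlier work on annealing with a sampled cost follows two routes.
\begin{itemize}
\item When the sample is a fast component of the Markov process, the proofs use
entropies. The method goes back to Miclo \cite{Miclo}. It was applied to means
on manifolds by Arnaudon and Miclo \cite{AM1}, and to graphs in \cite{GGR}. Two
entropies are differentiated, and the derivative of the first enters the estimate
of the second. Closing the system takes the Csisz\'ar--Kullback inequality, a
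bound on the Laplacian of the cost and a logarithmic Sobolev inequality at low
temperature. In \cite{GGR}, the last of these is built from a Sobolev inequality,
a Poincar\'e inequality, an $L^p$ estimate and Rothaus' lemma.
\item When the position alone is Markov, the $L^2$ method of Holley, Kusuoka and
Stroock \cite{HS,HKS} has been used. Arnaudon and Miclo \cite{AM2,AM3} treat in
this way algorithms that jump towards the samples, through expansions of the
adjoint of the generator. Bouttier and Gavra \cite{BG} treat mini-batches on a
finite set. These processes differ from the one in the theorem of \cite{GGR}.
\end{itemize}

We apply the $L^2$ method to the pair formed by the position and the sample.
Its density is split into an average over the sample and a fluctuation, as in the
micro--macro decompositions of kinetic theory (see, \textit{e.g.}, \cite{DMS}).
The two parts are orthogonal, and so are their gradients, so that a single
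computation estimates both. None of the three tools that close the entropy system
is then needed. The final step, which adds two estimates with a vanishing weight,
is borrowed from the entropy proofs. The Poincar\'e inequality comes from the path
method of \cite{HS}, with all paths ending at one point, as in Hardy's inequality
\cite{Muck}. This choice avoids any estimate of the partition function.

Section \ref{sec:setting} introduces the graph and the cost. Section
\ref{sec:process} describes the process and states the theorem, which is proved
in Section \ref{sec:proof}. Section \ref{sec:tools} establishes the Poincar\'e
inequality and justifies the differentiations. No estimate from \cite{GGR} is
used. We quote only two textbook facts, stated in Section \ref{sec:reg}, and
neither involves the cost or the schedules.

\section{Barycenters on quantum graphs}\label{sec:setting}

\subsection{The graph and its Fr\'echet mean}

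Let $G=(V,E)$ be a finite connected graph without loops and with at least one
edge. Replacing each edge $e$ by an interval of length $L_e>0$ produces the
quantum graph $\G$. It carries the geodesic distance $d$ and the Lebesgue measure
$\de x$, of total mass $L=\sum_e L_e$. We orient the edges arbitrarily and write
$\nabla$ and $\Delta$ for the first and second derivatives along them. The space
$W^{1,2}(\G)$ consists of the functions that are continuous on $\G$ and belong to
$W^{1,2}$ on each edge.

Let $\nu$ be a probability measure on $V$, with support $S$. The costs and the set
of barycenters are
\[
U_y(x)=\tfrac12 d^2(x,y),\qquad
\um(x)=\sum_{y\in S}\nu(y)U_y(x),\qquad
M_\nu=\operatorname*{arg\,min}_{\G}\um .
\]
This particular form plays no role: \emph{in the statements and proofs below,
$(U_y)_{y\in S}$ may be any family of Lipschitz functions on $\G$.} We set
$\nabla U_y=0$ at the vertices and wherever the derivative does not exist.

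For a function $\varphi$ on $\G\times S$, put
$\overline\varphi(x)=\sum_y\nu(y)\varphi(x,y)$. The error made by sampling the
gradient is $R(x,y)=\nabla U_y(x)-\nabla\um(x)$. It is centered and bounded, so we
can fix $D>0$ such that
\begin{equation}\label{eq:R}
\overline R=0\ \text{ a.e.},\qquad |R|\le D\ \text{ a.e.},\qquad
\max\um-\min\um\le D .
\end{equation}

\subsection{Gibbs measures and critical depth}

For $\beta\ge0$, the Gibbs measure and its density are both denoted by
\[
\mu_\beta(x)=Z_\beta^{-1}e^{-\beta\um(x)},\qquad
Z_\beta=\int_{\G}e^{-\beta\um(x)}\,\de x .
\]
Let $H(x,z)$ be the minimum, over all paths from $x$ to $z$, of the maximum of
$\um$ along the path. Every path contains an injective path with the same ends,
and there are finitely many of those. Hence the minimum is attained by an
injective path. As in \cite{GGR}, the critical depth is
\begin{equation}\label{eq:cstar}
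\cs=\cs(\um)=\max_{x,z\in\G}\,[H(x,z)-\um(x)-\um(z)]+\min\um\ \ge 0 .
\end{equation}

\section{The annealed Markov process on $\G$}\label{sec:process}

\subsection{Generator}

Let $\alpha\ge0$ be a continuous function on $\mathbb{R}_+$, and let $\beta\ge0$
be $\mathcal C^1$ and nondecreasing. The sample $Y_t\in S$ is redrawn from $\nu$ at
the times of a Poisson process of intensity $\alpha_t$. Inside an edge, the position
follows
\begin{equation}\label{eq:sde}
\de X_t=-\tfrac12\beta_t\nabla U_{Y_t}(X_t)\,\de t+\de B_t ,
\end{equation}
where $B$ is a Brownian motion. At a vertex, all incident edges are given the same
weight. The factor $\frac12$ is discussed in Remark \ref{rem:reading}.

Precisely, $(X_t,Y_t)_{t\ge0}$ solves the martingale problem for
\[
\mathcal L_t\varphi=\tfrac12\Delta\varphi-\tfrac12\beta_t\nabla U_y\,\nabla\varphi
+\alpha_t(\overline\varphi-\varphi).
\]
Here each $\varphi(\cdot,y)$ is smooth on every closed edge, is continuous on $\G$
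together with its Laplacian, and satisfies the Kirchhoff condition: its outgoing
derivatives sum to zero at every vertex. All that we use from this definition is
the identity
\begin{equation}\label{eq:dynkin}
\E\,\varphi(X_t,Y_t)=\E\,\varphi(X_0,Y_0)
+\int_0^t\E\,\mathcal L_s\varphi(X_s,Y_s)\,\de s .
\end{equation}

\subsection{Convergence towards the barycenters}

For $t>0$, the law of $(X_t,Y_t)$ has a square integrable density $m_t$ with
respect to $\de x\otimes\nu$ (Proposition \ref{prop:reg} below). The density of
$X_t$ is $n_t=\overline{m_t}$. We compare it with $\mub$ through the relative
entropy and the $\chi^2$ divergence:
\[
J_t=\int_{\G}n_t\log\frac{n_t}{\mub}\,\de x,\qquad
A_t=\int_{\G}\Big(\frac{n_t}{\mub}-1\Big)^2\de\mub .
\]
Since $u\log u\le u(u-1)$ for $u\ge0$, we have $0\le J_t\le A_t$.

\begin{theorem}\label{theo:main}
Let $b,\lambda,\gamma>0$ satisfy $b\,\cs<\min(1,\gamma)$. Assume that
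$\beta_t=b\log(1+t)$, and that $\alpha_t\ge\lambda(1+t)^\gamma$ for large $t$.
Then, for any law of $(X_0,Y_0)$,
\[
J_t\le A_t=O\big(t^{\,b\cs-1}+t^{\,b\cs-\gamma}\log^4t\big)
\qquad\text{as }t\to+\infty .
\]
In particular, $J_t\to0$.
\end{theorem}

The main theorem of \cite{GGR} (Section 3.2 of the arXiv version) is the assertion
$J_t\to0$ for $\alpha_t=\lambda(1+t)$ and $b\,\cs<1$. Its corollary follows as well.

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem \ref{theo:main},
$\mathbb P[X_t\in\mathcal N]\to1$ for every neighborhood $\mathcal N$ of $M_\nu$.
\end{corollary}

\begin{proof}
By compactness, there is $\delta>0$ such that $\um\ge\min\um+2\delta$ outside
$\mathcal N$. The set $\{\um<\min\um+\delta\}$ has length $\ell>0$. Hence
\[
\mathbb P[X_t\notin\mathcal N]\le\mub(\mathcal N^c)+\sqrt{A_t}
\le (L/\ell)\,e^{-\delta\beta_t}+\sqrt{A_t}\longrightarrow0 .\qedhere
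\]
\end{proof}

\begin{remark}\label{rem:reading}
Three points in the arXiv version of \cite{GGR} must be read in the light of the
proof given there. To discuss them, we use the example $\G=[0,1]$ with $\nu$
uniform on $\{0,1\}$. Then $\um(x)=\frac12(x-\frac12)^2+\frac18$ and $\cs=0$.
\begin{itemize}
\item \emph{The condition on $b$} is printed in the theorem as a lower bound. This
is a misprint: the preceding sentence, the corollary and the end of the proof all
require $b<1/\cs$.

\item \emph{The drift} is printed without the factor $\frac12$ of \eqref{eq:sde}.
However, the proof uses the invariance of $\mu_\beta$ under the averaged generator,
which requires this factor. The equation without it is covered by Theorem
\ref{theo:main} applied to the costs $2U_y$: when $2b\,\cs<1$, its law approaches
$\mu_{2\beta_t}$, as in \cite{AM1}. In the example, $\mu_{2\beta_t}$ and $\mub$ are
asymptotically Gaussian with variances in the ratio $1:2$, so $J_t\to0$ would be
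false. The convention $U_y=d^2(\cdot,y)$, which also occurs in \cite{GGR}, is again
a rescaling of the costs.

\item \emph{Almost sure convergence} is announced informally, and is made precise
there by the statement of Corollary \ref{cor:main}. The paths themselves need not
converge. In the example, take $0<\delta<\min(\frac12,\frac2{9b})$ and
$s_j=\delta/\beta_{j+1}$. For large integers $j$, the events
$\{B_{j+s_j}-B_j>3\delta\}$ are independent and have probability
$j^{-9b\delta/2+o(1)}$. Almost surely, infinitely many of them occur. The drift
contributes at most $\delta/2$ on $[j,j+s_j]$, so on each such event $X$ cannot stay
in $[\frac12-\delta,\frac12+\delta]$ throughout that interval.
\end{itemize}
\end{remark}

\section{Proof of the main result (Theorem \ref{theo:main})}\label{sec:proof}

We write $(\cdot,\cdot)$ for the inner product of $L^2(\de x\otimes\nu)$, and
$\langle\cdot,\cdot\rangle_t$, $\|\cdot\|_t$ for the inner product and norm of
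$L^2(\mub\otimes\nu)$. Split the relative density into its average over $y$ and its
fluctuation:
\[
\frac{m_t}{\mub}=f_t+g_t,\qquad f_t=\frac{n_t}{\mub},\qquad
g_t=\frac{m_t-n_t}{\mub}.
\]
Then $\|f_t\|_t^2=1+A_t$, and we set $Q_t=\|g_t\|_t^2$. A function of $x$ alone is
orthogonal to every function whose average over $y$ vanishes. Since
$\overline{g_t}=0$ and $\overline R=0$, this gives
\begin{equation}\label{eq:orth}
\langle f_t,g_t\rangle_t=\langle\nabla f_t,\nabla g_t\rangle_t
=\langle Rf_t,\nabla f_t\rangle_t=0 .
\end{equation}

We start from the forward Kolmogorov equation in weak form, and from the chain
rule for $h_t=f_t$ or $h_t=g_t$:
\begin{align}
(\dt m_t,\varphi)&=-\tfrac12(\nabla m_t+\beta_tm_t\nabla U_y,\nabla\varphi)
-\alpha_t(m_t-n_t,\varphi),\label{eq:forward}\\
\dt\|h_t\|_t^2&=2(\dt m_t,h_t)-(h_t^2,\dt\mub).\label{eq:chain}
\end{align}
Both are justified in Proposition \ref{prop:reg}, which also shows that $A$ and $Q$
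are locally absolutely continuous. Relations involving time derivatives are meant
for almost every $t>0$.

Since $\nabla\mub=-\beta_t\mub\nabla\um$, we have
\[
\nabla m_t+\beta_tm_t\nabla U_y=\mub\,[\nabla(f_t+g_t)+\beta_tR\,(f_t+g_t)].
\]
Moreover, $|\dt\mub|=\beta_t'\,|\um-\int\um\,\de\mub|\,\mub\le D\beta_t'\mub$. We
take $\varphi=h_t$ in \eqref{eq:forward} and insert the result in \eqref{eq:chain}.
As $\nabla f_t$ and $\nabla g_t$ are orthogonal, we obtain
\begin{equation}\label{eq:energy}
\dt\|h_t\|_t^2\le-\|\nabla h_t\|_t^2
-\beta_t\langle R\,(f_t+g_t),\nabla h_t\rangle_t
-2\alpha_t\langle g_t,h_t\rangle_t+D\beta_t'\|h_t\|_t^2 .
\end{equation}

\subsection{Study of $\dt A_t$ and $\dt Q_t$}

\begin{proposition}\label{prop:system}
With $\epsilon_t=e^{-\cs\beta_t}/(4L^2)$, we have
\begin{align}
A_t'&\le-2\epsilon_tA_t+\tfrac12D^2\beta_t^2Q_t+D\beta_t'(1+A_t),\label{eq:A}\\
Q_t'&\le-2\alpha_tQ_t+\tfrac14D^2\beta_t^2(1+A_t+Q_t)+D\beta_t'Q_t .\label{eq:Q}
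\end{align}
\end{proposition}

\begin{proof}
Take $h_t=f_t$ in \eqref{eq:energy}. By \eqref{eq:orth}, the term containing
$\alpha_t$ vanishes, and the term containing $R$ reduces to
\[
-\beta_t\langle Rg_t,\nabla f_t\rangle_t
\le\tfrac12\|\nabla f_t\|_t^2+\tfrac12D^2\beta_t^2Q_t .
\]
Since $A_t$ is the variance of $f_t$ under $\mub$, the Poincar\'e inequality
(Proposition \ref{prop:poincare}) gives
$\frac12\|\nabla f_t\|_t^2\ge2\epsilon_tA_t$. This proves \eqref{eq:A}.

Now take $h_t=g_t$. The term containing $\alpha_t$ equals $-2\alpha_tQ_t$, and
\[
-\beta_t\langle R\,(f_t+g_t),\nabla g_t\rangle_t
\le\|\nabla g_t\|_t^2+\tfrac14D^2\beta_t^2\|f_t+g_t\|_t^2 .
\]
By \eqref{eq:orth}, $\|f_t+g_t\|_t^2=1+A_t+Q_t$. This proves \eqref{eq:Q}.
\end{proof}

\subsection{Convergence of the $\chi^2$ divergence}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Here $\epsilon_t=(1+t)^{-b\cs}/(4L^2)$. Set
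\[
k_t=\frac{D^2\beta_t^2}{\lambda(1+t)^\gamma},\qquad K_t=A_t+k_tQ_t,\qquad
\eta_t=D\beta_t'+D^2\beta_t^2k_t .
\]
The rate announced in the theorem is that of
\[
r_t:=\frac{\eta_t}{\epsilon_t}
=4L^2(1+t)^{b\cs}\left[\frac{Db}{1+t}
+\frac{D^4b^4\log^4(1+t)}{\lambda(1+t)^\gamma}\right],
\]
which tends to $0$ because $b\,\cs<\min(1,\gamma)$.

For large $t$ we have $\alpha_t\ge\frac14D^2\beta_t^2+D\beta_t'$, so \eqref{eq:Q}
gives $Q_t'\le-\alpha_tQ_t+D^2\beta_t^2(1+A_t)$. For large $t$ we also have
$k_t'\le0$ and $k_t\alpha_t\ge D^2\beta_t^2$. Together with \eqref{eq:A}, this yields
\[
K_t'\le A_t'+k_tQ_t'\le-2\epsilon_tA_t-\tfrac12D^2\beta_t^2Q_t+\eta_t(1+A_t).
\]
Eventually $\eta_t\le\epsilon_t$ and $\epsilon_tk_t\le\frac12D^2\beta_t^2$, and then
\[
K_t'\le-\epsilon_tK_t+\epsilon_tr_t .
\]
Finally, $r_t'/r_t=O(1/t)=o(\epsilon_t)$ since $b\,\cs<1$, so
$-2r_t'\le\epsilon_tr_t$ for large $t$. Hence there is $T>0$ such that
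$(K_t-2r_t)'\le-\epsilon_t(K_t-2r_t)$ on $[T,+\infty)$. Integrating gives
\[
\forall t\ge T\qquad
A_t\le K_t\le2r_t+K_T\exp\Big(-\int_T^t\epsilon_s\,\de s\Big).
\]
The integral grows like a positive multiple of $t^{1-b\cs}$, so the last term decays
faster than any power of $t$. Thus $A_t=O(r_t)$.
\end{proof}

\section{Functional tools}\label{sec:tools}

\subsection{Poincar\'e inequality for $\mu_\beta$}

\begin{proposition}\label{prop:poincare}
For all $\beta\ge0$ and all $u\in W^{1,2}(\G)$,
\[
\operatorname{Var}_{\mu_\beta}(u)\le
L^2e^{\cs\beta}\int_{\G}|\nabla u|^2\,\de\mu_\beta .
\]
\end{proposition}

\begin{proof}
Fix $x^\star\in M_\nu$ and let $x\in\G$. Taking $z=x^\star$ in \eqref{eq:cstar} gives
$H(x,x^\star)\le\um(x)+\cs$. There is therefore an injective path $p$ from $x$ to
$x^\star$ such that $\mu_\beta(x)\le e^{\cs\beta}\mu_\beta(s)$ for all $s\in p$. Its
length is at most $L$, so the Cauchy--Schwarz inequality gives
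\[
|u(x)-u(x^\star)|^2\mu_\beta(x)\le L\int_p|\nabla u(s)|^2\mu_\beta(x)\,\de s
\le Le^{\cs\beta}\int_{\G}|\nabla u|^2\,\de\mu_\beta .
\]
Integrate with respect to $\de x$, and use
$\operatorname{Var}_{\mu_\beta}(u)\le\int|u-u(x^\star)|^2\,\de\mu_\beta$.
\end{proof}

\subsection{Regularity of the density}\label{sec:reg}

It remains to derive \eqref{eq:forward} and \eqref{eq:chain} from
\eqref{eq:dynkin}. This is routine parabolic theory on a bounded time interval. We
include it because the drift is discontinuous and the initial law may be a point
mass. We use the following two facts.

\begin{itemize}
\item[(F1)] \emph{Spectrum of the Kirchhoff Laplacian}
\cite[Chapters 1 and 3]{BK}. The space $L^2(\G)$ has an orthonormal basis
$(\psi_j)_{j\ge0}$ of continuous functions that satisfy the Kirchhoff condition and
$-\Delta\psi_j=\omega_j^2\psi_j$, with $0=\omega_0<\omega_1\le\cdots$ and
$\omega_j\sim\pi j/L$. A function $u=\sum u_j\psi_j\in L^2(\G)$ belongs to
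$W^{1,2}(\G)$ if and only if $\sum\omega_j^2u_j^2<\infty$. In that case the series
converges in $W^{1,2}(\G)$, and $\int\nabla u\,\nabla\psi_j\,\de x=\omega_j^2u_j$.

\item[(F2)] \emph{Lions--Magenes lemma} \cite[Chapter III, Lemma 1.2]{Temam}. Let
$\cV\subset\cH\subset\cV'$ be Hilbert spaces with continuous dense inclusions, $\cH$
being identified with its dual. Let $I$ be a compact interval. If $u\in L^2(I;\cV)$
and $\dt u\in L^2(I;\cV')$, then $u$ has a continuous $\cH$-valued version, and
$\|u\|_{\cH}^2$ is absolutely continuous with derivative $2(\dt u,u)$.
\end{itemize}

We take $\cH=L^2(\de x\otimes\nu)$ and $\cV=W^{1,2}(\G)^S$. The notation
$(\cdot,\cdot)$ is extended to the duality between $\cV'$ and $\cV$.

\begin{proposition}\label{prop:reg}
Let $I=[t_0,t_1]\subset(0,+\infty)$. For any initial law, the density $m_t$ exists
for $t\in I$, with $m\in\mathcal C(I;\cH)\cap L^2(I;\cV)$ and
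$\dt m\in L^2(I;\cV')$. For almost every $t\in I$, \eqref{eq:forward} holds for all
$\varphi\in\cV$. For $h=f$ and $h=g$, the function $t\mapsto\|h_t\|_t^2$ is
absolutely continuous on $I$ and satisfies \eqref{eq:chain}.
\end{proposition}

\begin{proof}
The constants $C$ below may depend on $I$, but not on $j$, $t$ or $y$. For $j\ge1$,
the function $\psi_j$ has the form $a\cos(\omega_js+\theta)$ on an edge $e$. Hence
$1\ge\int_e\psi_j^2\ge\frac12a^2(L_e-1/\omega_j)$. Since $\omega_j\to\infty$, it
follows that $|\psi_j|\le C$ and $|\nabla\psi_j|\le C\omega_j$.

\smallskip\noindent\textbf{Existence of the density.}
Set $c_j(t,y)=\E[\psi_j(X_t)\mathbf 1_{Y_t=y}]/\nu(y)$. Apply \eqref{eq:dynkin} to
the test function $\psi_j\otimes\mathbf 1_{\{y\}}/\nu(y)$. For $j\ge1$, this gives
\begin{equation}\label{eq:fourier}
\dt c_j=-\tfrac12\omega_j^2c_j+\omega_jz_j,\qquad
z_j=-\frac{\beta_t\,\E[(\nabla U_y\nabla\psi_j)(X_t)\mathbf 1_{Y_t=y}]}
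{2\omega_j\,\nu(y)}+\frac{\alpha_t(\overline{c_j}-c_j)}{\omega_j}.
\end{equation}
On $[0,t_1]$ we have $|c_j|+|z_j|\le C$. Solving the linear equation, we find
\[
\forall t\in I\qquad
|c_j(t,y)|\le Ce^{-\omega_j^2t_0/2}+C/\omega_j\le C/j .
\]
The series $m_t=\sum_{j\ge0}c_j\psi_j$ therefore converges in $\cH$, uniformly on
$I$, and $m\in\mathcal C(I;\cH)$. The span of the $\psi_j$ is dense in $W^{1,2}(\G)$,
hence in $\mathcal C(\G)$. Thus $m_t$ is the density of $(X_t,Y_t)$.

\smallskip\noindent\textbf{Forward equation.}
The first term of $z_j$ can now be written as
$-\frac12\beta_t\int m_t\nabla U_y\,(\nabla\psi_j/\omega_j)\,\de x$. The family
$(\nabla\psi_j/\omega_j)_{j\ge1}$ is orthonormal by (F1). Bessel's inequality and
$\sum_{j\ge1}\omega_j^{-2}<\infty$ then give $\sum_{j\ge1}z_j^2\le C$ on $I$. By
\eqref{eq:fourier},
\[
\dt(c_j^2)\le-\tfrac12\omega_j^2c_j^2+2z_j^2 .
\]
Integrating over $I$ and summing over $j$ yields
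$\int_I\sum_j\omega_j^2c_j^2\,\de t<\infty$, that is, $m\in L^2(I;\cV)$. The
right-hand side of \eqref{eq:forward} thus defines an element of $L^2(I;\cV')$. By
(F1), identity \eqref{eq:dynkin} for $\varphi=\psi_j\otimes\mathbf 1_{\{y\}}$,
$j\ge0$, gives the time-integrated form of \eqref{eq:forward}. These test functions
span a dense subspace of $\cV$. Hence $\dt m\in L^2(I;\cV')$ and \eqref{eq:forward}
holds.

\smallskip\noindent\textbf{Chain rule.}
Write $h_t=Pm_t/\mub$, where $P\varphi=\overline\varphi$ or
$P\varphi=\varphi-\overline\varphi$. The operator $P$ is an orthogonal projection of
$\cH$, it is bounded on $\cV$, and $Ph_t=h_t$. The map $t\mapsto\mub^{-1/2}$ is
$\mathcal C^1$ with values in the Lipschitz functions, and multiplication by such
functions is bounded on $\cV$ and on $\cV'$. So (F2) applies to
$u_t=\mub^{-1/2}Pm_t$, which satisfies
\[
\|u_t\|_{\cH}^2=\|h_t\|_t^2,\qquad
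\dt u_t=\mub^{-1/2}P\,\dt m_t-\frac{\dt\mub}{2\mub}\,u_t .
\]
It follows that
$\dt\|h_t\|_t^2=2(\dt u_t,u_t)=2(\dt m_t,h_t)-(h_t^2,\dt\mub)$.
\end{proof}

\end{document}
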